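\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\der}{{\mathrm d}}
\newcommand{\geod}{\mathcal{I}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A maximum principle for the geodesic ray transform]{A maximum principle for the geodesic ray transform on spherically symmetric Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ilmavirta and M\"onkk\"onen that the geodesic ray transform is injective on a spherically symmetric Finsler annulus satisfying the Herglotz condition. For a nonzero angular Fourier mode we find a geodesic over which its integral cannot vanish, by placing the lowest point of the geodesic at a one-sided maximum of the modulus of the radial primitive. No Abel transform is inverted and no integral kernel is estimated. The proof applies to locally integrable functions and does not use reversibility.
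\end{abstract}

\maketitle

\section{Introduction}

Is a function on a Finsler manifold determined by its integrals along geodesics? The question comes up when travel time tomography in an anisotropic medium is linearized within a conformal class. Ilmavirta and M\"onkk\"onen~\cite{IM} gave a positive answer for $L^2$-functions on an annulus whose Finsler norm is reversible, spherically symmetric and subject to a Herglotz condition. The purpose of this note is to prove their theorem in a simpler way.

The proof in~\cite{IM} separates the angular Fourier modes and obtains a generalized Abel equation for each of them. Two substantial steps follow. First, the kernel of the equation is shown to be Lipschitz near the diagonal. This requires differentiating the geodesics with respect to their lowest point and finding cancellations between singular terms. Second, the equation is solved by a theorem of de Hoop and Ilmavirta~\cite[Theorem 12]{dHI}, which is proved by composing with another Abel transform, differentiating, and summing a Neumann series layer by layer.

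We keep the Fourier modes and drop both of these steps. If $a(r)e^{ik\theta}$ is a nonzero mode and $A(u)=\int_u^1a(r)\,\der r$, we choose a radius~$s$ just below the top of the support of~$a$ so that $\abs{A}\leq\abs{A(s)}$ on $[s,1]$. One differentiation and one completion of a square then show that the mode has a nonzero integral over a geodesic tangent to the circle of radius~$s$. The only tools are the geodesic equation and basic integration theory.

\subsection{The main theorem}

Let $n\geq2$, $0<R<1$ and $M=\{x\in\R^n:R<\abs{x}\leq1\}$. We call a Finsler norm~$F$ on~$M$ spherically symmetric when $F(Ux,Uy)=F(x,y)$ for every $U\in SO(n)$. For $n=2$ we use polar coordinates $(r,\theta)$ and write tangent vectors as $\rho\partial_r+\phi\partial_\theta$, so that the symmetry reads $F=F(r,\rho,\phi)$. The Herglotz condition of~\cite{IM} is
\begin{equation}
\label{eq:herglotz}
\partial_rF^2(r,0,\phi)>0\qquad\text{for } R<r\leq1,\ \phi\neq0.
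\end{equation}
For $n\geq3$ it is imposed on the restriction of~$F$ to each two-dimensional plane through the origin.

The geodesic ray transform is $\geod f(\gamma)=\int f(\gamma(t))\,\der t$, where~$\gamma$ is a maximal unit speed geodesic. For $s\in(R,1)$ let~$\gamma_s$ be the one with $\gamma_s(0)=se_1$ and with $\dot\gamma_s(0)$ a positive multiple of~$e_2$. We only use the curves~$\gamma_s$ and their rotations. They turn out to have finite length and both endpoints on the unit sphere.

\begin{theorem}
\label{thm:main}
Suppose that~$F$ is a smooth spherically symmetric Finsler norm on~$M$ for which the Herglotz condition holds. If $f\in L^1_{\mathrm{loc}}(M)$ and
\[
\geod f(U\gamma_s)=0\qquad\text{for almost every }(s,U)\in(R,1)\times SO(n),
\]
then $f=0$ almost everywhere. In particular, $\geod$ is injective on~$L^2(M)$.
\end{theorem}

Here $f\in L^1_{\mathrm{loc}}(M)$ means that~$f$ is integrable on $\{R_0\leq\abs{x}\leq1\}$ for each $R_0\in(R,1)$. For reversible~$F$ the last assertion is~\cite[Theorem 1.1]{IM}.

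\begin{remark}
The hypothesis holds if~$\geod f$ vanishes on all geodesics. It also holds if~$\geod f$ vanishes almost everywhere when geodesics are parametrized by inward unit vectors at the boundary. Indeed, by lemma~\ref{lemma:geodesics} the geodesic flow along~$U\gamma_s$ is transversal both to $\{\dot r=0\}$ and to $\{r=1\}$, where $r=\abs{x}$. Hence the map from $(s,U)$ to the entry vector of~$U\gamma_s$ is a submersion, and preimages of null sets are null.
\end{remark}

\begin{remark}
The argument of~\cite{IM} uses that the two halves of~$\gamma_s$ are mirror images. For $n=2$ this does not follow from reversibility and $SO(2)$-invariance alone. For example, $F^2=\rho^2+r^2(\phi+\rho)^2$ is the pullback of the Euclidean metric by $(r,\theta)\mapsto(r,\theta+r)$ and satisfies~\eqref{eq:herglotz}, but the angle $\theta(t)=\arctan(t/s)+s-\sqrt{s^2+t^2}$ along~$\gamma_s$ is not odd. We estimate the two halves separately, so such norms are covered.
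\end{remark}

\subsection{Related results}

The passage to angular Fourier modes goes back to Cormack~\cite{Cormack} for straight lines. Rotation invariant families of curves were treated by Romanov~\cite{Romanov}, rotation invariant weights by Quinto~\cite{Quinto}, and radial sound speeds of low regularity in~\cite{dHI}. Like~\cite{IM}, these works proceed by solving equations of Abel or Volterra type. We take the Fourier decomposition from this tradition, and the reduction to planes from~\cite{dHI,IM}.

Other methods do without symmetry. Energy identities apply on Finsler surfaces when there are no conjugate points~\cite{AD}, but the Herglotz condition allows such points. In dimensions $n\geq3$ there is the microlocal method of Uhlmann and Vasy, extended to general curves by Zhou~\cite{UV}. The recent preprints~\cite{local1,local2} announce local and global injectivity on Riemannian surfaces, with conjugate points allowed. We use none of these results.

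The model for our key estimate, lemma~\ref{lemma:maximum}, is the extremum principle for fractional derivatives; see Luchko~\cite{Luchko} and Al-Refai~\cite{AlRefai}. For order~$1/2$ it says that a smooth real function~$A$ on $[s,b]$ which is largest at~$s$ and vanishes at~$b$ satisfies
\begin{equation}
\label{eq:model}
-\int_s^b\frac{A'(r)}{\sqrt{r-s}}\,\der r\geq\frac{A(s)}{\sqrt{b-s}}.
\end{equation}
Sign and monotonicity conditions on a kernel have also been used to prove uniqueness for Volterra equations of the first kind, for instance in~\cite{DO}. What we add is a version of~\eqref{eq:model} along a curve, for complex functions and with an oscillating factor, and the observation that it suffices for theorem~\ref{thm:main}.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} contains elementary bounds for the geodesics and the passage to Fourier modes. In section~\ref{sec:proof} we state the maximum principle and deduce theorem~\ref{thm:main} from it. The maximum principle is proved in section~\ref{sec:maximum}.

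\section{Preliminaries}
\label{sec:preliminaries}

From now on we fix $R_0\in(R,1)$ and work in the compact annulus $M_0=\{R_0\leq\abs{x}\leq1\}$. Functions are complex valued, and we use Borel representatives. In this section $n=2$ and~$F$ is as in theorem~\ref{thm:main}.

\subsection{Finsler geodesics and the Herglotz condition}

Put $E=F^2/2$. By the definition of a Finsler norm, $E$ is smooth away from the zero section and its Hessian $g=(g_{ij})$ in $(\rho,\phi)$ is positive definite. Unit speed geodesics solve the Euler--Lagrange equations of~$E$. As~$E$ does not depend on~$\theta$, these are
\begin{equation}
\label{eq:geodesic}
g\begin{pmatrix}\ddot r\\ \ddot\theta\end{pmatrix}
=\begin{pmatrix}\partial_rE\\0\end{pmatrix}
-\dot r\begin{pmatrix}\partial_r\partial_\rho E\\ \partial_r\partial_\phi E\end{pmatrix}.
\end{equation}
Thus, as noted in~\cite{IM}, condition~\eqref{eq:herglotz} gives $\ddot r=(g^{-1})_{11}\partial_rE>0$ whenever $\dot r=0$.

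\begin{lemma}
\label{lemma:geodesics}
There are constants $c,C>0$ such that for every $s\in(R_0,1)$ the geodesic $\gamma_s(t)=(r(t),\theta(t))$ reaches $r=1$ in finite time in both directions and satisfies
\begin{equation}
\label{eq:bounds}
c\leq\frac{\dot r(t)}{t}\leq C\ \text{ for }t\neq0,\qquad
\ddot r(t)\geq c\ \text{ for }\abs{t}\leq c,\qquad
\lvert\dot\theta\rvert\leq C.
\end{equation}
In particular, $ct^2/2\leq r(t)-s\leq Ct^2/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:geodesic}, $\ddot r$ is a continuous function on the compact unit sphere bundle of~$M_0$, and it is positive where $\dot r=0$. So there are $\delta,C>0$ such that on this bundle $\abs{\ddot r}\leq C$, $\lvert\dot\theta\rvert\leq C$ and
\[
\ddot r\geq\delta\quad\text{whenever}\quad\abs{\dot r}\leq\delta.
\]
For $t\geq0$ the function~$\dot r$ therefore grows from~$0$ at rate at least~$\delta$ until it reaches~$\delta$, and it cannot fall below~$\delta$ afterwards. That is, $\dot r(t)\geq\delta\min(t,1)$. Hence~$\gamma_s$ stays in~$M_0$ and reaches $r=1$ by the time $L=1+1/\delta$, and $\dot r(t)\geq\delta t/L$ until then. Moreover $\dot r(t)\leq Ct$, so $\ddot r(t)\geq\delta$ for $t\leq\delta/C$. The same reasoning applies to $r(-t)$. Take $c=\min(\delta/L,\delta/C)$.
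\end{proof}

\subsection{Geodesic ray transform and Fourier modes}

Let~$U_\alpha$ be the rotation by the angle~$\alpha$. For $f\in L^1(M_0)$ and $k\in\Z$ define $a_k\in L^1(R_0,1)$ by
\[
a_k(r)=\frac1{2\pi}\int_0^{2\pi}f(r,\alpha)e^{-ik\alpha}\,\der\alpha.
\]

\begin{lemma}
\label{lemma:fourier}
For almost every $s\in(R_0,1)$ we have
\[
\frac1{2\pi}\int_0^{2\pi}\geod f(U_\alpha\gamma_s)e^{-ik\alpha}\,\der\alpha
=\int_{\gamma_s}a_k(r(t))e^{ik\theta(t)}\,\der t,
\]
and the integrals converge absolutely.
\end{lemma}

\begin{proof}
Let $m(r)=\int_0^{2\pi}\abs{f(r,\alpha)}\der\alpha$. Since $U_\alpha\gamma_s(t)=(r(t),\theta(t)+\alpha)$, the claim is Fubini's theorem whenever $\int_{\gamma_s}m(r(t))\,\der t<\infty$. Lemma~\ref{lemma:geodesics} gives $\abs{\dot r}\geq c\sqrt{2(r-s)/C}$, so
\[
\int_{\gamma_s}m(r(t))\,\der t\leq\frac{\sqrt{2C}}{c}\int_s^1\frac{m(r)}{\sqrt{r-s}}\,\der r.
\]
The last integral is finite for almost every~$s$, because its integral over $s\in(R_0,1)$ is at most $2\int_{R_0}^1m(r)\,\der r<\infty$.
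\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

The following maximum principle will be applied to each half of a geodesic. The case $r(t)=s+t^2/2$, $\omega=0$ corresponds to~\eqref{eq:model}.

\begin{lemma}
\label{lemma:maximum}
Let $r\in C^2([0,T])$ and $\omega\in C^1([0,T])$ be real functions with $\dot r(0)=\omega(0)=0$ and $\ddot r>0$ on $[0,T]$. Put $s=r(0)$ and $b=r(T)$. Let $a\in L^1(s,b)$ be such that $a\circ r\in L^1(0,T)$, and set $A(u)=\int_u^ba$. If $A(s)=1$ and $\abs{A}\leq1$ on $[s,b]$, then
\begin{equation}
\label{eq:maximum}
\re\int_0^Ta(r(t))e^{i\omega(t)}\,\der t\geq\frac1{\dot r(T)}-\int_0^T\frac{\dot\omega(t)^2}{2\ddot r(t)}\,\der t.
\end{equation}
\end{lemma}

On a short arc the first term on the right is large and the second is small, so the integral on the left cannot vanish.

\begin{proof}[Proof of theorem~\ref{thm:main}]
Since~$R_0$ is arbitrary, it is enough to show that $f=0$ almost everywhere in~$M_0$. We use only that $f\in L^1(M_0)$ and that the data vanish for $s>R_0$.

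\emph{The case $n=2$.}
Fix $k\in\Z$ and write $a=a_k$ and $A(u)=\int_u^1a$. By lemma~\ref{lemma:fourier} there is a null set $N\subset(R_0,1)$ such that
\begin{equation}
\label{eq:vanishing}
\int_{\gamma_s}a(r(t))e^{ik\theta(t)}\,\der t=0\qquad\text{for all }s\in(R_0,1)\setminus N,
\end{equation}
with absolute convergence. Suppose that~$A$ is not identically zero on $(R_0,1)$, and let $b=\sup\{u:A(u)\neq0\}$. Then $A=0$ on $[b,1]$, and $a=0$ almost everywhere there.

Given $\varepsilon>0$, pick $u\in(R_0,b)$ with $b-u<\varepsilon$ and $A(u)\neq0$. The function~$\abs{A}$ is absolutely continuous, so it maps~$N$ to a null set. Choose $\lambda\in(0,\abs{A(u)})$ outside that set, and let~$s$ be the largest point of $[u,b]$ at which $\abs{A}=\lambda$. As $A(b)=0$, the intermediate value theorem shows that~$s$ exists and that
\[
s\notin N,\qquad 0<b-s<\varepsilon,\qquad\abs{A}\leq\abs{A(s)}\ \text{ on }[s,b].
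\]

Let $-T_-<0<T_+$ be the two times at which~$\gamma_s$ has radius~$b$. Outside $[-T_-,T_+]$ we have $r>b$ and $\dot r\neq0$, so the integrand in~\eqref{eq:vanishing} vanishes almost everywhere there. By lemma~\ref{lemma:geodesics} we have $T_\pm\leq\sqrt{2\varepsilon/c}$, and hence $\ddot r\geq c$ on $[-T_-,T_+]$ if~$\varepsilon$ is small. For each sign, apply lemma~\ref{lemma:maximum} on $[0,T_\pm]$ to the functions $r(\pm t)$, $\omega(t)=k\theta(\pm t)$ and $a/A(s)$. Adding the two inequalities and using~\eqref{eq:vanishing} and~\eqref{eq:bounds}, we get
\[
0\geq\sum_\pm\bigg(\frac1{CT_\pm}-\frac{k^2C^2}{2c}T_\pm\bigg).
\]
The constants do not depend on~$\varepsilon$, so the right side is positive for small~$\varepsilon$. This contradiction shows that $A\equiv0$. Thus every~$a_k$ vanishes almost everywhere, and so does~$f$.

\emph{The case $n\geq3$.}
Any two vectors $x,y\in\R^n$ are fixed by the reflection in some hyperplane, so the $SO(n)$-invariance of~$F$ implies $O(n)$-invariance. In particular $\operatorname{diag}(1,1,-1,\dots,-1)$ is an isometry. It fixes the initial data of~$\gamma_s$, so~$\gamma_s$ stays in the plane $P=\R^2\times\{0\}$. Hence~$\gamma_s$ is also a geodesic of the restriction of~$F$ to $M\cap P$, a norm to which the planar case applies.

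For $U\in SO(n)$ let $f_U(x)=f(Ux)$, $x\in M_0\cap P$. Polar coordinates give
\begin{equation}
\label{eq:slices}
\int_{SO(n)}\int_{M_0\cap P}\abs{f_U(x)}\abs{x}^{n-2}\der x\,\der U=\kappa_n\int_{M_0}\abs{f(x)}\der x
\end{equation}
with a constant $\kappa_n>0$, so~$f_U$ is integrable for almost every~$U$. Extend the rotations~$U_\alpha$ of~$P$ by the identity on~$P^\perp$. By the invariance of Haar measure and Fubini's theorem, for almost every~$U$ we have $\geod f_U(U_\alpha\gamma_s)=\geod f(UU_\alpha\gamma_s)=0$ for almost every $(s,\alpha)$. The planar case yields $f_U=0$ for almost every~$U$, and~\eqref{eq:slices} gives $f=0$ almost everywhere in~$M_0$.
\end{proof}

\section{Proof of the maximum principle}
\label{sec:maximum}

We bound the integrand in~\eqref{eq:maximum} from below by an exact derivative, up to the stated error.

\begin{proof}[Proof of lemma~\ref{lemma:maximum}]
A substitution gives
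\begin{equation}
\label{eq:primitive}
A(r(t))=1-\int_0^ta(r(\tau))\dot r(\tau)\,\der\tau.
\end{equation}
Hence $z(t)=A(r(t))e^{i\omega(t)}$ is absolutely continuous, and
\[
\dot z=-\dot r\,a(r)e^{i\omega}+i\dot\omega z
\]
almost everywhere. From $\abs{z}\leq1$ we get
\begin{equation}
\label{eq:disc}
(\im z)^2\leq1-(\re z)^2\leq2(1-\re z).
\end{equation}
On $(0,T]$, where $\dot r>0$, define
\[
\Phi=\frac{1-\re z}{\dot r},\qquad v=\frac{\im z}{\dot r}.
\]
We differentiate~$\Phi$, use~\eqref{eq:disc} and complete the square:
\begin{equation}
\label{eq:pointwise}
\dot\Phi-\re\big(a(r)e^{i\omega}\big)
=\dot\omega v-\ddot r\,\frac{1-\re z}{\dot r^2}
\leq\dot\omega v-\frac{\ddot r}{2}v^2
\leq\frac{\dot\omega^2}{2\ddot r}.
\end{equation}

It remains to find the boundary values of~$\Phi$. Since $A(b)=0$, we have $\Phi(T)=1/\dot r(T)$. At the other end, $1-\re z\leq\abs{1-A(r)}+1-\cos\omega$. As~$\dot r$ is increasing, \eqref{eq:primitive} gives
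\[
0\leq\Phi(t)\leq\int_0^t\abs{a(r(\tau))}\der\tau+\frac{1-\cos\omega(t)}{\dot r(t)}.
\]
Both terms tend to zero as $t\to0$, the second because $\omega(t)=O(t)$ and $\dot r(t)/t\to\ddot r(0)>0$. Integrating~\eqref{eq:pointwise} over $[t,T]$ and letting $t\to0$ proves~\eqref{eq:maximum}.
\end{proof}

\end{document}
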